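\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\HH}{\mathcal H}
\newcommand{\AAA}{\mathcal A}
\newcommand{\PP}{\mathbb P}
\title[Nonlinear Pseudoreflections]{Primitive Groups of Finite Morley Rank with a Nonlinear Pseudoreflection}
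\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected group of finite Morley rank acting definably, faithfully and definably primitively on a set $X$ of rank $n\geqslant 3$. We prove that if an infinite subgroup of $G$ fixes pointwise a definable subset of rank $n-1$, then $X$ is a projective or affine space over an algebraically closed field and $G$ is a linear or symplectic group in its natural action. No algebraic structure on $X$ is assumed, and nothing is assumed about involutions or simple sections of $G$. The same method shows that simple groups with suitable reflections of finite order are algebraic.
\end{abstract}
\maketitle

\section{Introduction}

The Cherlin--Zilber Conjecture predicts that infinite simple groups of finite Morley rank are algebraic. In model theory these groups usually arise as binding groups, so they come with an action on a definable set. This suggests trying to recognise a group from its action while the conjecture remains open. The prototype is Hrushovski's classification of the transitive actions on a set of rank one (Fact~\ref{hrushovski}). Borovik and Cherlin \cite{borche} began the systematic study of actions in higher rank.

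One of their questions concerns a connected group $G$ acting faithfully and irreducibly on a connected abelian group $V$. A connected definable abelian subgroup $R\leqslant G$ is a \emph{pseudoreflection subgroup} if $V=[V,R]\oplus C_V(R)$ and $R$ is transitive on the non-zero elements of $[V,R]$. They asked whether the presence of such a subgroup forces $G=\GL(V)$; see also \cite{bordel}. Berkman and Borovik \cite{bb} proved this when $\rk[V,R]=1$ and $G$ has $\rk(V)$ commuting pseudoreflection subgroups. Their theorem went on to serve in their work on generically multiply transitive actions, surveyed in \cite{bbaffine}.

When $\rk[V,R]=1$, the subgroup $R$ fixes pointwise a subset of corank one. This condition makes sense for any permutation group. We show that it alone is enough to identify both the group and the set on which it acts.

\begin{theorem}\label{main}
Let $G$ be a connected group of finite Morley rank acting definably, faithfully and definably primitively on a set $X$ of rank $n\geqslant 3$. Assume that an infinite subgroup of $G$ fixes pointwise a definable subset of $X$ of rank $n-1$. Then there is a definable algebraically closed field $K$ of rank $1$ such that the action is definably equivalent to one of the following natural actions.
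\begin{itemize}
\item[(a)] $X=\PP^n(K)$, and $G$ is $\PGL_{n+1}(K)$ or $\PSp_{n+1}(K)$.
\item[(b)] $X=K^n$, and $G=K^n\rtimes G_0$, where $G_0$ is $\SL_n(K)$, $\GL_n(K)$, $\Sp_n(K)$ or $\GSp_n(K)$.
\end{itemize}
\end{theorem}

Every group in the list contains transvections and so satisfies the hypothesis. The theorem is a counterpart of Jordan's theorem on finite primitive groups containing a transposition.

For modules we obtain the following corollary. It removes the assumption on the number of commuting pseudoreflection subgroups from \cite{bb}, and it covers transvections as well. Here \emph{irreducibly} means that $V$ has no proper non-trivial definable invariant subgroup.

\begin{corollary}\label{modules}
Let a connected group $G$ of finite Morley rank act definably, faithfully and irreducibly on a connected abelian group $V$ of rank $n\geqslant 3$. If an infinite subgroup of $G$ centralises a definable subgroup of $V$ of rank $n-1$, then $V=K^n$ and $G$ is $\SL_n(K)$, $\GL_n(K)$, $\Sp_n(K)$ or $\GSp_n(K)$. If $G$ has a pseudoreflection subgroup $R$ with $\rk[V,R]=1$, then $G=\GL_n(K)$.
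\end{corollary}

The next corollary has no fixed points in its hypothesis. It says that a single non-abelian subgroup whose orbits are curves determines the whole action.

\begin{corollary}\label{curves}
Let $G$ be a connected group of finite Morley rank acting definably, faithfully and definably primitively on a set $X$ of rank $n\geqslant 3$. If $G$ has a non-abelian connected definable subgroup whose generic orbits have rank $1$, then $(G,X)$ is one of the actions in Theorem~{\rm\ref{main}}.
\end{corollary}

The method also applies to elements of finite order, such as the reflections of orthogonal groups.

\begin{theorem}\label{reflections}
Let $G$ be an infinite simple group of finite Morley rank with no proper definable subgroup of corank at most $2$, acting definably and transitively on a set of rank $n>0$. Assume that some $g\neq 1$ fixes pointwise a definable subset of rank $n-1$, and that two independent generic conjugates of $g$ generate an infinite group. Then $G$ is an algebraic group over an algebraically closed field.
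\end{theorem}

Earlier identification theorems in this area assume a module, a small rank, or an algebraic setting. Modules of ranks $2$ and $3$ were treated by Deloro \cite{deloro} and by Borovik and Deloro \cite{bingo}. Alt\i nel and Wiscons \cite{aw} recognised $\PGL_3$ by building a projective plane on a set of rank $2$. Karhum\"aki and Ramsey \cite{kr} proved the Borovik--Cherlin conjecture on generic multiple transitivity for actions definable in algebraically closed fields. The proof in \cite{bb} works with centralisers of involutions and uses the classification of groups of even type. Ours uses neither, so it also applies to groups of degenerate type. We do not treat $n=2$ in Theorem~\ref{main}, or fixed sets of corank greater than one. In particular, we do not address the question of Borovik and Cherlin when $\rk[V,R]>1$.

Here is the plan of the proof. We consider the translates of the fixed hypersurface. The translates through a suitable number of generic elements of $X$ form a family of rank one, and the fixing subgroups show that any two independent members determine this family. These families are the lines of a generically defined projective geometry (Sections~\ref{prelim} and~\ref{geometry}). In Section~\ref{coordinates} we introduce coordinates, using a generic version of Artin's method of dilatations \cite{artin}, and deduce that $G$ is linear. Section~\ref{identification} identifies $G$ by McLaughlin's theorem, as in the linear case of \cite{bb}. Theorem~\ref{reflections} is proved in Section~\ref{sec:reflections}.

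\section{Background Material}

Our general references are \cite{bn,pillay,poizat}. We work in the group $G$ with all its given structure, including imaginaries, so Morley rank is additive. Our conclusions descend from elementary extensions. We therefore assume that the structure is saturated, that the given data are $\emptyset$-definable, and that $\acl(\emptyset)$ is named.

We identify a stationary type with its canonical base. An element \emph{lies on} a stationary type $q$ if it realises $q$ over the canonical base. It is \emph{generic on $q$ over $B$} if in addition it is independent from $B$ over $q$. We shall often use the following consequence of stationarity.
\begin{equation}\label{meet}
\text{If $c$ lies on distinct stationary types $q,q'$ of rank $r$, then }\rk(c/q,q')<r.
\end{equation}

Suppose that $G$ acts on a set $Y$. Then it acts on the stationary types of $Y$, and each orbit of types is a definable set. For such a type $q$, let $R_q$ be the group of those $g\in G$ which fix an element generic on $q$ over $g$. This group is definable over $q$.

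\begin{lemma}\label{fixer}
The group $R_q$ fixes every element lying on $q$. If $G$ is connected and acts transitively and faithfully on $Y$, then no $g\neq 1$ fixes an element of $Y$ which is generic over $g$.
\end{lemma}

\begin{proof}
If $c$ lies on $q$, then every element of $R_q$ generic over $q,c$ fixes $c$, and such elements generate $R_q$. If $q$ is the generic type of $Y$, then $R_q$ is a normal subgroup with a fixed point, hence trivial.
\end{proof}

\begin{fact}[Hrushovski \cite{hrushovski}, {\cite[Chapter 11]{bn}}]\label{hrushovski}
A connected group acting definably, transitively and faithfully on a strongly minimal set is either abelian of rank $1$ and regular, or is $\AGL_1(K)$ or $\PSL_2(K)$ in its natural action, for an algebraically closed field $K$ of rank $1$.
\end{fact}

A \emph{germ} on a stationary type $P$ is a definable function sending $P$ to itself, taken up to generic equality. It is identified with its canonical parameter.

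\begin{fact}[Weil, Hrushovski; see {\cite[Chapter 5]{poizat}}, \cite{pillay}]\label{chunk}
Let $Q$ be a stationary type of invertible germs on $P$, closed under inversion. Assume that for independent $\sigma,\tau$ realising $Q$, the germ $\sigma\tau$ realises $Q$ and is independent from each of them. Then these germs generate a connected definable group with generic type $Q$. If moreover $\sigma(p)$ is independent from $p$ for independent $\sigma$ and $p$, then $P$ is definably identified with the generic type of a set on which this group acts definably, transitively and faithfully.
\end{fact}

\begin{fact}[Zilber, {\cite[Theorem 9.1]{bn}}]\label{zilber}
Let a connected abelian group $T$ act definably and non-trivially on a connected abelian group $V$ of rank $1$. Then $T$ generates in $\operatorname{End}(V)$ a definable algebraically closed field, over which $V$ is one-dimensional.
\end{fact}

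\begin{fact}[{\cite[Theorem 8.3]{bn}}]\label{fieldaut}
A definable group of automorphisms of an infinite field of finite Morley rank is trivial.
\end{fact}

Let $U$ be a finite-dimensional vector space over an algebraically closed field $K$, and let $v\in U$ and $f\in U^*$ be non-zero. The invertible maps $1+\lambda v\otimes f$, $\lambda\in K$, form a group with \emph{centre} $Kv$ and \emph{axis} $\ker f$. We call it a \emph{root group} if $f(v)=0$, and a \emph{homology torus} otherwise.

\begin{fact}[McLaughlin \cite{mcl}]\label{mclaughlin}
If $\dim U\geqslant 2$, then an irreducible subgroup of $\SL(U)$ generated by root groups is $\SL(U)$ or $\Sp(U)$.
\end{fact}

\section{Some Preliminary Results}\label{prelim}

From now on $G$ is connected and acts transitively and faithfully on a set $X$ of rank $n\geqslant 3$. A \emph{hypersurface} is a stationary type of rank $n-1$ on $X$. We fix a $G$-orbit $\HH$ of hypersurfaces, and put $h=\rk(\HH)$. Since $G$ is transitive on $X$, we have $h\geqslant 1$. The letters $x,y$ will denote elements of $X$.

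\begin{lemma}\label{count}
Let $a\in\HH$ be generic, let $1\leqslant i\leqslant h$, and let $\bar x=(x_1,\dots,x_i)$ lie on $a$ and be independent over $a$. Then $\bar x$ is generic in $X^i$ and $\rk(a/\bar x)=h-i$.
\end{lemma}

\begin{proof}
Put $\bar y=(x_1,\dots,x_{i-1})$. By induction $\rk(a/\bar y)=h-i+1>0$. Since $a$ is the canonical base of $\stp(x_i/a,\bar y)$, the element $x_i$ forks with $a$ over $\bar y$. Hence $\rk(x_i/\bar y)=n$, and by additivity the rank of $a$ drops by exactly one.
\end{proof}

\begin{definition}
In the situation of Lemma~\ref{count}, we call $\stp(a/\bar x)$ a \emph{flat of dimension $h-i$ with base $\bar x$}. Flats of dimensions $1$ and $2$ are \emph{lines} and \emph{planes}.
\end{definition}

The type of $(a,\bar x)$ is stationary, depends only on $i$, and is symmetric in $\bar x$. It does not change if we apply an element of $G$ independent from $(a,\bar x)$. Given a flat $S$, we can choose a base for it which is independent over $S$ from any prescribed parameters. If $b$ is generic on $S$ over a base $\bar x$, then $(b,\bar x)$ has the same type as $(a,\bar x)$. In particular, the entries of $\bar x$ lie on $b$.

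\begin{lemma}\label{invariance}
Let $S=\stp(a/\bar x)$ be a flat. Then $R_a$ fixes $\bar x$ and stabilises $S$.
\end{lemma}

\begin{proof}
If $\gamma\in G$ is independent from $(a,\bar x)$, then $\gamma a$ realises $\gamma S$ over $\gamma,\bar x$, and $\rk(\gamma a/\gamma\bar x)=\dim S$. Therefore
\begin{equation}\label{translate}
\gamma S=\stp(\gamma a/\gamma\bar x).
\end{equation}
Let $g\in R_a$. It stabilises $a$, and it fixes $\bar x$ by Lemma~\ref{fixer}. Choose $\gamma$ generic over $a,\bar x,g$. Applying (\ref{translate}) to $\gamma$ and to $\gamma g$ gives $\gamma gS=\gamma S$.
\end{proof}

Let $A=\stp(a/x)$ be a flat of dimension $h-1$, so that $A\in\acl(x)$. By (\ref{translate}), a generic translate of $(x,A)$ has the same type as $(x,A)$, and it has rank $n$ over $(x,A)$. So the orbit of $(x,A)$ is $\emptyset$-definable of rank $n$, with $(x,A)$ generic in it. Consequently $G_x^\circ\leqslant G_A$, and $A$ is generic in its orbit, which we denote by $\AAA$.

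For $a,b\in\HH$, let $M_{a,b}$ be the smallest definable subgroup containing $R_a$ and $R_b$. In Sections~\ref{geometry} and~\ref{coordinates} we use only the following hypotheses.

\begin{itemize}
\item[(H1)] $G$ acts faithfully on $\HH$.
\item[(H2)] For independent generic $a,b\in\HH$, the orbit $M_{a,b}\cdot b$ is infinite.
\item[(H3)] $x\in\acl(A)$.
\end{itemize}

Under the assumptions of Theorem~\ref{main}, take for $\HH$ the orbit of a generic type of the given fixed set. Then $R_a$ is infinite for every $a\in\HH$.

\begin{lemma}\label{primitive}
Under the assumptions of Theorem~{\rm\ref{main}}, hypotheses {\rm (H1)--(H3)} hold, and $G_x^\circ=G_A^\circ$.
\end{lemma}

\begin{proof}
Let $N\neq1$ be a definable normal subgroup of $G$. By primitivity $N$ is transitive on $X$, and so is $N^\circ$. Hence $N$ stabilises no hypersurface, which gives (H1). By Lemma~\ref{fixer}, $R_a^\circ$ does not fix $b$, which gives (H2). Also $NG_x^\circ=G$ and $G_A\neq G$, so $N\nleqslant G_A$. Thus $G$ acts faithfully on $\AAA$.

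The $G_x$-orbit of $A$ is finite. Let $A'$ belong to it. Then $A'\in\acl(x)$, and $A'$ is generic in $\AAA$. The connected subgroup $R_a^\circ$ of $G_x$ fixes $A'$, so by Lemma~\ref{fixer} $A'$ is not generic over $a$. Therefore
\[
\rk(a/A')\leqslant h-1=\rk(a/x).
\]
So $a$ is independent from $x$ over $A'$, and $A\in\acl(A')$. As $\rk(A)=\rk(A')$, the two are interalgebraic.

The triple $(x,A,A')$ lies in one of finitely many $\emptyset$-definable orbits of rank $n$, and it is generic in that orbit. Hence the orbit of $(A,A')$ has the same rank as $\AAA$, and $G_A^\circ=G_{A'}^\circ$. It follows that $G_x$ normalises $G_A^\circ$. The subgroup $G_A^\circ G_x$ has the same rank as $G_A$, so it is proper. By primitivity it equals $G_x$. Thus $G_A^\circ=G_x^\circ$ and $\rk(A)=n$, which gives (H3).
\end{proof}

\section{The Geometry of Hypersurfaces}\label{geometry}

We assume (H1)--(H3). From now on, elements of $\HH$ are called \emph{points}. Points are \emph{independent on} a flat $S$ if they lie on $S$ and are independent over $S$.

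Note that $h\geqslant2$. Otherwise $A$ would be the type of the single point $a$, and (H3) would give $x\in\acl(a)$, whereas $\rk(x/a)=n-1$.

\begin{lemma}\label{lines}
\begin{itemize}
\item[(a)] Two independent generic points $a,b$ are independent on a unique line, denoted by $ab$. This line is definable from $a,b$.
\item[(b)] Let $a,b$ be independent on a flat $S$ of positive dimension. Then they are independent generic points. If $c$ is generic on $ab$ over $S,a,b$, then any two of $a,b,c$ are independent on $S$.
\item[(c)] $h\geqslant 3$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell$ be a line with base $\bar y=(y_1,\dots,y_{h-1})$, and let $a,b$ be independent on $\ell$ over $\bar y$. By (\ref{meet}), $\rk(y_j/a,b)\leqslant n-2$. For $0\leqslant i\leqslant h-1$, put $\bar x=(y_1,\dots,y_i)$. Then
\begin{equation}\label{pairs}
\rk(a,b/\bar x)\geqslant (h-1-i)n+2-(h-1-i)(n-2)=2(h-i).
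\end{equation}
Taking $i=0$, we see that $a,b$ are independent generic points and that $\rk(y_j/a,b)=n-2$. By stationarity, every independent generic pair arises in this way.

Let $L$ be the stabiliser of $\bar y$ and $\ell$. A generic element of $L$ over $\bar y,b$ sends $b$ to a point which lies on $\ell$. So the orbit $L\cdot b$ is either finite or strongly minimal with generic type $\ell$. By Lemma~\ref{invariance} we have $M_{a,b}\leqslant L$. By (H2), $\ell$ is the unique generic type of $M_{a,b}\cdot b$. This proves (a).

For $i\geqslant 1$, (\ref{pairs}) says that any two points independent on $\ell$ over $\bar y$ are independent on the flat $\stp(a/\bar x)$. By stationarity, every independent pair on this flat arises in this way. This proves (b).

If $h=2$, then $A$ is a line with base $x$. By (a) and (H3) we get $x\in\acl(a,b)$, contrary to $\rk(x/a,b)=n-2>0$.
\end{proof}

The lines on which a given generic point $a$ lies form a single stationary type of rank $h-1$ over $a$.

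\begin{lemma}\label{unique}
Let $S$ be a flat of positive dimension and $\ell$ a line. Assume that $a$ lies on both, and that $\ell$ is independent from $S$ over $a$. Then $a$ is the only point lying on both.
\end{lemma}

\begin{proof}
Let $b$ lie on both, and suppose first that $b\notin\acl(a,\ell)$. Then $\ell=ab$, so $\rk(b/a,S)\geqslant\rk(\ell/a,S)=h-1$. Hence $a,b$ are independent on $S$. By Lemma~\ref{lines}(b), a point generic on $\ell$ over $S,a,b$ lies on $S$. But such a point has rank $h$ over $S,a$, a contradiction.

Thus $b\in\acl(a,\ell)$. Choose a base $\bar x$ of $S$ independent from $a,b,\ell$ over $S$. Then $x_1$ lies on both $a$ and $b$, and it is independent from $\ell$ over $a$. So $\rk(x_1/a,b)=n-1$, and $a=b$ by (\ref{meet}).
\end{proof}

\begin{lemma}\label{planes}
Three points $a,b,c$ which are independent on a plane are independent generic points.
\end{lemma}

\begin{proof}
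Choose a base $\bar x=(x_1,\dots,x_{h-2})$ of the plane, and a further point $d$, such that $a,b,c,d$ are independent on the plane over $\bar x$. If $\rk(x_1/a,b,c)\leqslant n-3$, then the same holds for each $x_j$, and
\[
\rk(a,b,c)\geqslant (h-2)n+6-(h-2)(n-3)=3h,
\]
as required.

Suppose instead that $\rk(x_1/a,b,c)=n-2$. The type $Z=\stp(x_1/a,b)$ also has rank $n-2$. So it is parallel to $\stp(x_1/b,c)$, and likewise to $\stp(x_1/c,d)$. Hence $Z\in\acl(a,b)\cap\acl(c,d)\subseteq\acl(\bar x)$.

By (\ref{pairs}) we can extend $\bar x$ to a base $\bar y=(x_1,\dots,x_{h-1})$ of $ab$, over which $a,b$ are independent on $ab$. The type of $(\bar y,a,b)$ is symmetric in $\bar y$. So $Z$ is algebraic over $\bar y$ with $x_j$ omitted, for each $j\geqslant2$. Since the entries of $\bar y$ are independent, $Z\in\acl(x_1)$.

Now $x_1$ is independent from $a$ over $Z$, so $\stp(a/x_1)\in\acl(Z)$. By (H3), $x_1\in\acl(Z)$. This contradicts $\rk(x_1/Z)=n-2>0$.
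\end{proof}

\begin{lemma}[Veblen's axiom]\label{veblen}
Let $a,b,c$ be independent generic points. Let $p,q$ be generic on $ab,ac$ respectively, and independent, over $a,b,c$.
\begin{itemize}
\item[(a)] There is a unique point $r=pq\cap bc$ lying on both $pq$ and $bc$. It is generic on $bc$ over $a,b,c,p$, and also over $a,b,c,q$.
\item[(b)] The points $a,b,c$ are independent on a unique plane, which is definable from them.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{planes} and stationarity, $a,b,c$ are independent on some plane $S$. Let $\bar x$ be a base of $S$. We take $S,\bar x$ independent from $p,q$ over $a,b,c$, and $\bar x$ independent from $a,b,c$ over $S$. Call a line $st$ a \emph{line of $S$} if $s,t$ are independent on $S$ over $\bar x$. These lines form a stationary type over $\acl(\bar x)$.

\emph{Claim. Two lines of $S$ which are independent over $\bar x$ have a unique common point.}

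By stationarity it suffices to exhibit one such pair. Take $r$ generic on $S$ over $\bar x$, and $y,y'$ generic on $r$ and independent over $\bar x,r$. Put $\ell=\stp(r/\bar x,y)$ and $\ell'=\stp(r/\bar x,y')$. These are lines of $S$ by (\ref{pairs}), and they are independent over $\bar x$ by Lemma~\ref{count}. Choose $s,s'$ generic on $\ell,\ell'$ and independent over all these data. Then $r,s,s'$ are independent on $S$, so they are independent generic points. Thus $\ell=rs$ and $\ell'=rs'$ are independent over $r$, and Lemma~\ref{unique} proves the claim.

The points $p,q$ lie on $S$, and $\rk(a,b,c,p,q/\bar x)=8$. The point $a$ lies on the distinct lines $bp$ and $cq$, so it is algebraic over $b,c,p,q$. Hence $b,c,p,q$ are independent on $S$ over $\bar x$, and the claim applies to $bc$ and $pq$.

The common point $r$ is algebraic over these two lines, while $p$ is generic on $pq$ over them. So $pr=pq$. If $r$ were algebraic over $a,b,c,p$, then so would be $q$, which lies on the distinct lines $pr$ and $ac$. With the symmetric argument, this proves (a).

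Let $s$ be generic on $pq$ over $\bar x,a,b,c,p,q$. Then $s$ lies on $S$. Over $\bar x,a,b,c$, the triple $(p,q,s)$ has rank $3$, and $q$ is algebraic over $p,s$. So $s$ has rank $2$, and $S=\stp(s/a,b,c)$. This description involves only $a,b,c$, which proves (b).
\end{proof}

\begin{proposition}[Desargues's theorem]\label{desargues}
Let $c,a,p,q$ be independent generic points. Let $b,p',q'$ be generic on $ca,cp,cq$ respectively, and independent, over $c,a,p,q$. Put
\[
u=ap\cap bp',\qquad v=aq\cap bq',\qquad w=pq\cap p'q'.
\]
Then $w$ lies on $uv$.
\end{proposition}

\begin{proof}
The configuration is symmetric under interchanging $(a,p,q)$ with $(b,p',q')$. By Lemma~\ref{veblen}, $u,v$ are generic on $ap,aq$ and independent over $c,a,p,q,b$. Hence $b$ is generic over $a,p,q,u,v$. By symmetry, $u,v$ are generic on $bp',bq'$ and independent over $b,p',q'$, and $a$ is generic over $b,p',q',u,v$.

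Apply Lemma~\ref{veblen} to the triangle $b,p',q'$. It gives a point $w'=uv\cap p'q'$, which is generic on $uv$ over $u,v$, and hence over $a,u,v$. Let $S$ be the plane of $a,p,q$. It is also the plane of $a,u,v$, so $w'$ lies on $S$.

The point $w$ is generic on $pq$ over $c,a,p,q,p'$. Therefore $w$ lies on $S$, and $p'$ is generic over $a,p,q,w$. So the line $p'q'=p'w$ is independent from $S$ over $w$. Both $w$ and $w'$ lie on this line and on $S$. By Lemma~\ref{unique}, $w=w'$.
\end{proof}

\section{Linearity}\label{coordinates}

We keep (H1)--(H3). Fix a flat $A$ of dimension $h-1$ with base $x_0$. In this section, genericity and independence are taken over $\acl(x_0)$, except where we explicitly forget $x_0$ in order to apply Section~\ref{geometry}.

Take $u$ on $A$, and $y_1,\dots,y_{h-1}$ generic on $u$ and independent over $x_0,u$. The line $\ell=\stp(u/\bar y)$ is generic over $x_0$, and it is independent from $A$ over $u$. By stationarity and Lemma~\ref{unique}, every generic line $\ell$ therefore has a unique point $\ell^\infty$ on $A$. We call it the \emph{direction} of $\ell$. Conversely, if $u$ is generic on $A$ and $p$ is generic over $u$, then $pu$ is a generic line with direction $u$.

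\begin{definition}
A \emph{dilatation} is an invertible germ $\delta$ on the generic type of $\HH$ such that the lines $pq$ and $\delta(p)\delta(q)$ have the same direction whenever $p,q$ are independent generic points over $\delta$.
\end{definition}

The dilatations form a group under composition.

\begin{lemma}\label{existence}
There is a dilatation of rank at least $h+1$.
\end{lemma}

\begin{proof}
Let $c,a$ be independent generic points, and let $b$ be generic on $ca$ over them. For $p$ generic over $c,a,b$, put $u=(ap)^\infty$. If we forget $x_0$, then $u$ is generic on $ap$ over $c,a,b,p$. So Lemma~\ref{veblen} allows us to define
\[
\varphi(p)=p'=cp\cap bu.
\]
Over $x_0,c,a,b$, the point $u$ is generic on $A$. Over these data and $u$, the point $p$ is generic on $au$, so $p'$ is generic on $bu$, by Lemma~\ref{veblen} applied to the triangle $a,b,u$. Hence $p'$ is generic over $c,a,b$, and $(bp')^\infty=u$. Interchanging $a$ and $b$ gives the inverse of $\varphi$.

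Let $q$ be a second point, generic over $c,a,b,p$. Put $v=(aq)^\infty$ and $q'=\varphi(q)$, and forget $x_0$. We claim that $u,v$ are independent over $c,a,b,p,q$. The element $x_0$ has rank $n-1$ over $c,a,b,p,q,u$, and it lies on both $u$ and $v$. If $v$ were algebraic over these points, (\ref{meet}) would give $u=v$. This is impossible, since $a$ is the only common point of $ap$ and $aq$.

It follows that $p',q'$ are generic on $cp,cq$ and independent over $c,a,b,p,q$. By Proposition~\ref{desargues}, the point $w=pq\cap p'q'$ lies on $uv$.

Now restore $x_0$. The points $u,v$ are independent on $A$ over $x_0,a$. The points $p,q$ are generic on $au,av$ and independent over $x_0,a,u,v$. By Lemma~\ref{veblen}, $w=pq\cap uv$ is generic on $uv$ over $x_0,a,u,v$. So $w$ lies on $A$, by Lemma~\ref{lines}(b). Thus $w$ is the direction of both $pq$ and $p'q'$, and $\varphi$ is a dilatation.

Finally, $c$ is the common point of $pp'$ and $qq'$. Also $p'$ is generic on $cp$ over $x_0,c,a,p,q$, because together with these data it determines $b$. So $\rk(p',q'/x_0,p,q)\geqslant h+1$, and $\varphi$ has rank at least $h+1$.
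\end{proof}

\begin{lemma}\label{group}
Every dilatation has rank at most $h+1$, and those of rank $h+1$ form a single stationary type.
\end{lemma}

\begin{proof}
Let $p,q,r$ be independent generic points over a dilatation $\delta$. Then $\delta(r)$ is the unique common point of the line through $\delta(p)$ with direction $(pr)^\infty$ and the line through $\delta(q)$ with direction $(qr)^\infty$. So $\delta$ is determined by $p,q,\delta(p),\delta(q)$, by a rule independent of $\delta$.

The point $\delta(q)$ lies on the line through $\delta(p)$ with direction $(pq)^\infty$. Hence $\rk(\delta)\leqslant h+1$. Equality holds only if $\delta(p)$ is generic over $p,q$ and $\delta(q)$ is generic on that line over $p,q,\delta(p)$. These conditions determine a stationary type.
\end{proof}

If $\sigma,\tau$ are independent dilatations of rank $h+1$, then $\sigma\tau$ has rank $h+1$ over each of them. By Fact~\ref{chunk} we obtain a connected group $\Delta$ of dilatations, of rank $h+1$. It acts transitively and faithfully on a set with the same generic type as $\HH$. It preserves the generic lines and their directions.

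\begin{proposition}\label{affine}
There is a definable algebraically closed field $K$ of rank $1$, and a definable identification of the generic type of $\HH$ with that of $K^h$, under which the generic lines become the generic affine lines.
\end{proposition}

\begin{proof}
Let $p,q$ be independent generic points and $\ell=pq$. The $\Delta$-orbits of $p$, of $(p,q)$ and of $\ell$ have ranks $h$, $h+1$ and $h-1$. So the stabilisers $\Delta_p$, $\Delta_{p,q}$ and $\Delta_\ell$ have ranks $1$, $0$ and $2$.

The orbit $\Delta_\ell\cdot p$ has rank at most $1$. Hence $\Delta_p^\circ\leqslant\Delta_\ell$, and the orbit $\Delta_\ell^\circ\cdot p$ is strongly minimal with generic type $\ell$. Also $\ell$ is the generic type of $\Delta_p^\circ\cdot q$, and $\Delta_\ell^\circ=\langle\Delta_p^\circ,\Delta_q^\circ\rangle$. By Fact~\ref{hrushovski}, $\Delta_\ell^\circ$ acts on $\Delta_\ell^\circ\cdot p$ as a group $\AGL_1$, with finite kernel. Let $T_\ell$ be its derived subgroup. This is a connected group of rank $1$, transitive on that orbit, and not centralised by $\Delta_p^\circ$. It lies in every infinite definable normal subgroup of $\Delta_\ell^\circ$.

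\emph{Claim 1. If $r$ is generic over $p,q$, then $T_{pq}$ and $T_{pr}$ commute.}

Let $S$ be the plane of $p,q,r$, and put $B=\Delta_S^\circ$. Let $s,t$ be independent on $S$. A generic element of $\Delta_s^\circ$ sends $t$ to a point generic on $st$, which again lies on $S$. So $\Delta_s^\circ\leqslant B$, and hence $\Delta_{st}^\circ\leqslant B$. Since $B\cdot p$ has rank at most $2$ and $\Delta_{pq}^\circ\neq\Delta_{pr}^\circ$, the rank of $B$ is $3$.

Consider the action of $B$ on the strongly minimal set $B/\Delta_{pq}^\circ$. Suppose that its kernel is finite. Then $B$ acts as a group $\PSL_2$, by Fact~\ref{hrushovski}. The infinitely many groups $\Delta_{ps}^\circ$ map onto distinct Borel subgroups, all containing the infinite image of $\Delta_p^\circ$. This is impossible.

So the kernel is infinite. Its connected component is $T_{pq}$ or $\Delta_{pq}^\circ$, and in either case $T_{pq}$ is normal in $B$. The same holds for $T_{pr}$. Distinct connected normal subgroups of rank $1$ commute, and the claim follows.

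Let $\ell_1,\ell_2,\dots$ be lines through $p$ which are independent over $p$, and let $V$ be the group generated by the $T_{\ell_i}$. It is abelian, connected and definable, and it is generated by finitely many of the $T_{\ell_i}$. Hence it contains $T_{pq}$ for every $q$ generic over $p$ and the $\ell_i$. So the orbit $V\cdot p$ is generic. Since $V$ is abelian, it acts regularly on this orbit, by Lemma~\ref{fixer}. We identify the generic type of $\HH$ with that of $V$ by means of $v\mapsto v\cdot p$.

\emph{Claim 2. The group $\Delta_p^\circ$ generates in $\operatorname{End}(V)$ a definable field $K$ of rank $1$.}

The group $\Delta_p^\circ$ is abelian, being connected of rank $1$, and it normalises each $T_{\ell_i}$. Let $\Lambda$ be the ring it generates in $\operatorname{End}(V)$. By Fact~\ref{zilber}, the annihilator $I_i$ of $T_{\ell_i}$ in $\Lambda$ is a maximal ideal. For some $m$ we have $I_1\cap\dots\cap I_m=0$, so $I_{m+1}=I_i$ for some $i\leqslant m$. By indiscernibility all the $I_i$ are equal, and hence zero. Thus $\Lambda$ is a field. Its action is definable, since its elements are sums of boundedly many elements of $\pm\Delta_p^\circ$, by Fact~\ref{zilber}. This proves the claim.

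Now $V\cong K^h$, and $\Delta_p^\circ$ acts as the group of all non-zero scalars. For independent generic $q,r$, the line $qr$ is the generic type of $\Delta_q^\circ\cdot r$. Conjugating $\Delta_p^\circ$ by an element of $V$, we see that this orbit is $q+K^*(r-q)$.
\end{proof}

We name the parameters used in Proposition~\ref{affine}. Since $V\leqslant\Delta$, a generic line and its generic translates have the same direction. Both the lines with a given direction and the translates of a given line form stationary types of rank $h-1$. So two generic lines which are independent over a common direction are parallel in $K^h$.

\begin{theorem}\label{linear}
Under {\rm (H1)--(H3)}, the group $G$ embeds definably in $\PGL_{h+1}(K)$ in such a way that $\HH$ becomes a generic orbit in $\PP^h(K)$. The generic lines become the generic projective lines, and the elements of $\AAA$ become hyperplanes.
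\end{theorem}

\begin{proof}
Let $A'\in\AAA$ be generic. By Lemma~\ref{lines}(b), the type $A'$ on $K^h$ is closed under taking a generic point of the line through two independent realisations. Iterating this operation produces a generic point of its affine hull. So $A'$ is the generic type of an affine hyperplane.

Let $g\in G$ be generic. Choose a projective transformation $\gamma$ sending the hyperplane $gA$ to infinity, and consider the germ $f=\gamma g$ on $K^h$. It sends generic lines to generic lines. Two generic parallel lines meet on $A$, so their images under $g$ meet on $gA$, and their images under $f$ are parallel. Applying this to the sides of a parallelogram gives
\[
f(p+q-r)=f(p)+f(q)-f(r)
\]
for independent generic $p,q,r$. Hence $f$ agrees generically with a map $v\mapsto\sigma(v)+b$, where $\sigma$ is a definable automorphism of the additive group.

As $f$ preserves lines, $\sigma(Kv)=K\sigma(v)$ for generic $v$. Thus, for fixed $\lambda\in K$, we have $\sigma(\lambda v)=\lambda'\sigma(v)$ for some $\lambda'\in K$. Comparing $v$, $w$ and $v+w$ for independent generic $v,w$ shows that $\lambda'$ does not depend on $v$. So $\sigma$ is semilinear.

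Every element of $G$ is a product of two generic elements. Hence $G$ acts definably on $\PP^h(K)$ by semilinear transformations, and these are linear by Fact~\ref{fieldaut}. The action is faithful by (H1) and Lemma~\ref{fixer}. The generically defined equivariant identification extends to the whole of the orbit $\HH$.
\end{proof}

\section{Identification of the Group}\label{identification}

We pass to the dual space. Let $U$ be the dual of $K^{h+1}$, so that $G\leqslant\PGL(U)$ and $\AAA$ is an orbit of rank $n$ in $\PP(U)$. Each $a\in\HH$ corresponds to a hyperplane $H_a$ of $U$, and every generic hyperplane arises in this way.

By Lemma~\ref{invariance}, $R_a$ preserves the generic lines through $a$. Therefore it fixes $\PP(H_a)$ pointwise. We lift $R_a$ to the subgroup of $\GL(U)$ acting trivially on $H_a$, and keep the same name for the lift. Since $\rk(K)=1$, the groups $K^+$ and $K^*$ have no proper infinite definable subgroups.

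In this section we work under the assumptions of Theorem~\ref{main}.

\begin{lemma}\label{span}
The orbit $\AAA$ spans $U$.
\end{lemma}

\begin{proof}
Let $U_1$ be its span. Take $a$ generic, $x$ generic on $a$, and $A=\stp(a/x)$. Then $A$ is interalgebraic with $x$ and belongs to $\AAA\cap\PP(H_a\cap U_1)$. This set has rank less than $n$, while $\rk(x/a)=n-1$. So $x$ is independent from $a$ over the subspace $H_a\cap U_1$, and $a$ is algebraic over this subspace. Hence $h\leqslant\dim U_1-1$.
\end{proof}

\begin{lemma}\label{closed}
The group $R_a$ contains a homology torus or a root group with axis $H_a$.
\end{lemma}

\begin{proof}
Put $H=H_a=\ker f$. Suppose that $R_a^\circ$ acts non-trivially on $U/H$. Then it contains an element whose eigenvalue on $U/H$ has infinite order. This element lies in a homology torus, and that torus is its definable hull.

Otherwise $R_a^\circ=\{1+v\otimes f\mid v\in B\}$ for an infinite connected definable subgroup $B$ of $H$. It suffices to show that $B$ contains a one-dimensional subspace. This is clear if $B$ lies in one, so assume that it does not. Then $B$ meets infinitely many one-dimensional subspaces non-trivially.

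Take $v$ generic in $B$, and a hyperplane $H'$ generic among those containing $v$. The pair $(Kv,H')$ has rank $\rk(Kv)+h-1$. As $B\nleqslant H'$, the rank of $Kv$ drops over $H'$. So $H'$ has rank $h$, and $H'=H_b$ for some $b$ generic over $a$.

On $U/(H\cap H')$ the groups $R_a^\circ$ and $R_b^\circ$ induce two opposite root groups, which generate $\SL_2(K)$. So for each $\lambda\in K^*$ the group $\langle R_a^\circ,R_b^\circ\rangle$ has an element $t$ which stabilises $H$ and acts on $U/H$ as $\lambda^{-1}$. This element normalises $R_a^\circ$ and fixes $v\in H\cap H'$. Therefore
\[
t(1+v\otimes f)t^{-1}=1+\lambda v\otimes f
\]
belongs to $R_a^\circ$, and $Kv\leqslant B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Y$ be a subgroup given by Lemma~\ref{closed}, and let $E\leqslant\GL(U)$ be generated by its $G$-conjugates. Then $E$ is Zariski closed and connected. Let $U_0$ be the span of the centres of these conjugates. The centres of the generic conjugates already span $U_0$, since their span is $G$-invariant. The group $E$ acts trivially on $U/U_0$.

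\emph{Claim 1. Every non-zero $E$-invariant subspace contains $U_0$. Either $U_0=U$, or $U_0$ is a hyperplane and $\AAA\subseteq\PP(U)\setminus\PP(U_0)$.}

Let $U_1\neq0$ be invariant. The axis of a generic conjugate of $Y$ is a generic hyperplane, so it does not contain $U_1$. Hence its centre lies in $U_1$, and $U_0\leqslant U_1$.

The image of $E$ is a non-trivial normal subgroup of $G$, so it is transitive on $X$. Since $G_x^\circ\leqslant G_A$ and $G$ is connected, it is also transitive on $\AAA$. As it acts trivially on $U/U_0$, the rest of the claim follows from Lemma~\ref{span}.

Thus $E$ induces on $U_0$ an irreducible, and hence reductive, connected algebraic group $E_0$. Moreover $\dim U_0\geqslant h\geqslant3$.

\emph{Claim 2. The root groups of $E_0$ generate $E_1=\SL(U_0)$ or $E_1=\Sp(U_0)$.}

First we check that $E_0$ contains a root group. This is clear if $Y$ is one. Otherwise $Y$ induces a homology torus in $E_0$, which is not central. Take a maximal torus containing it, and a root $\alpha$ which is non-trivial on $Y$. The corresponding unipotent elements have the form $1+\sum_{i\geqslant1}c^in_i$, $c\in K$, where $n_i$ has weight $i\alpha$. The weights of $Y$ on $U_0$ are $0$ and $1$, the latter with multiplicity one. So $n_i=0$ for $i>1$ and $n_1$ has rank one, as required.

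The group $E_1$ is normal in the connected group $E_0$. By Clifford's theorem, $U_0$ is a direct sum of isomorphic irreducible $E_1$-modules. Since $E_1$ contains a transvection, there is only one summand. Now Fact~\ref{mclaughlin} proves the claim.

The normaliser of $E_1$ in $\GL(U_0)$ is $K^*E_1$. If $U_0=U$, it follows that $G$ is $\PGL(U)$ or $\PSp(U)$, and that $\AAA=\PP(U)$.

Suppose that $U_0$ is a hyperplane. Then $G$ is a group of affine transformations of $\PP(U)\setminus\PP(U_0)$. Its linear part $G_0$ is connected and normalises $E_1$, so it is $E_1$ or $K^*E_1$.

\emph{Claim 3. The group $G$ contains a non-trivial translation.}

Otherwise $G\cong G_0$. If $G_0$ contains the scalars, then a non-trivial central element of $G$ has a unique fixed point in the affine space. This gives a one-dimensional $E$-invariant subspace, contrary to Claim 1. So $G\cong E_1$, and $Y$ is a root group.

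The axes of the conjugates of $Y$ form a family of rank $h$, and their intersections with $U_0$ form a family of rank at most $h-1$. So $E$ contains root groups $1+Kv\otimes f$ and $1+Kv'\otimes f'$, where $f\neq f'$ have the same non-zero restriction to $U_0$. If $Kv=Kv'$, we may take $v=v'$, and $1+v\otimes(f-f')$ is a non-trivial translation in $G$.

If $Kv\neq Kv'$, then $E_1=\SL(U_0)$, because the axis of a symplectic transvection determines its centre. The element
\[
(1+v\otimes f)(1+v'\otimes f')=1+v\otimes f+v'\otimes f'
\]
induces a transvection on $U_0$. All transvections are conjugate in $E_1\cong G$, so this element is conjugate to $1+v\otimes f$. This is impossible, since $v\otimes f+v'\otimes f'$ has rank two. The claim is proved.

As $E_1$ is transitive on the non-zero vectors of $U_0$, the group $G$ contains all the translations. Hence $G=U_0\rtimes G_0$, and $\AAA$ is the whole affine space.

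In both cases $n=\rk(\AAA)=h$. The stabiliser $G_A$ is connected, and it is self-normalising because it has a unique fixed point in $\AAA$. By Lemma~\ref{primitive}, $G_x^\circ=G_A$. So $G_x=G_A$, and the actions on $X$ and $\AAA$ are equivalent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{modules}]
The group $V\rtimes G$ acts faithfully and definably primitively on $V$, so Theorem~\ref{main} applies. This group is not simple, so we are in case (b), and its minimal normal subgroup $V$ is the translation group. A pseudoreflection subgroup with $\rk[V,R]=1$ contains an element with eigenvalues $\lambda,1,\dots,1$, where $\lambda\neq1$. For $n\geqslant3$, neither $\SL_n(K)$ nor $\GSp_n(K)$ contains such an element.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{curves}]
Let $Y$ be the given subgroup, and let $O$ be a generic orbit of $Y$. If $Y$ induced an abelian group on $O$, then $[Y,Y]$ would fix a generic element of $X$, contrary to Lemma~\ref{fixer}. By Fact~\ref{hrushovski}, $Y$ therefore induces a group $\AGL_1$ or $\PSL_2$ on $O$.

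Let $g\in Y$ be generic over $O$. Then $g$ has infinite order and fixes some $x\in O$. Over the parameters of $Y$, the orbit $O$ has rank $n-1$ and is independent from $g$. So $\rk(x/g)\geqslant n-1$. Thus $\langle g\rangle$ fixes pointwise a definable set of rank $n-1$, and Theorem~\ref{main} applies.
\end{proof}

\section{Reflections of Finite Order}\label{sec:reflections}

\begin{proof}[Proof of Theorem~\ref{reflections}]
Among the non-trivial transitive actions in which $g$ fixes a hypersurface pointwise, choose one, on a set $X$, of least rank $n$. By assumption $n\geqslant3$. Let $\HH$ be the orbit of that hypersurface. Then $R_a$ contains a conjugate of $g$ for every $a\in\HH$. We check (H1)--(H3). Hypothesis (H1) holds because $G$ is simple.

If $R_a$ is infinite, then (H2) follows from Lemma~\ref{fixer}. Suppose that $R_a$ is finite and (H2) fails. By symmetry, the $M_{a,b}$-orbits of both $a$ and $b$ are finite. The union of the groups $R_c$, for $c$ in these two orbits, is a finite normal subset of $M_{a,b}$ consisting of elements of finite order. By Dietzmann's lemma it generates a finite group. For a suitable independent generic pair $a,b$, this group contains two independent generic conjugates of $g$, a contradiction.

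For (H3), let $A=\stp(a/x)$. Since $\rk(a/A)=h-1$, we have $\rk(A/a)=\rk(\AAA)-1$. So $\stp(A/a)$ is a hypersurface in $\AAA$, and $R_a$ fixes it pointwise by Lemma~\ref{invariance}. By the choice of $X$ we get $\rk(\AAA)=n$, which is (H3).

By Theorem~\ref{linear}, $G\leqslant\PGL(U)$ over a field $K$ of rank $1$. As at the start of Section~\ref{identification}, each conjugate of $g$ lifts to an element of $\GL(U)$ fixing a hyperplane pointwise. We look for an element $m$ of infinite order in the group generated by these lifts, lying in a connected one-dimensional algebraic group.

If $\det g$ is not a root of unity, then $g$ lies in a homology torus, and we take $m=g$. Otherwise consider the group generated by two independent generic conjugates of $g$. It is an infinite finitely generated linear group, so by Schur's theorem it has an element $m$ of infinite order. This element fixes pointwise a subspace of codimension $2$. Replacing $m$ by a power, we may assume that $\det m=1$, so that its eigenvalues are $\lambda,\lambda^{-1},1,\dots,1$. If $\lambda$ has infinite order, then $m$ is diagonalisable and lies in a one-dimensional torus. If not, a power of $m$ is unipotent of infinite order. Then $K$ has characteristic $0$, and this power lies in an algebraic group isomorphic to $K^+$.

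In each case the one-dimensional group is connected of Morley rank $1$, so it is the definable hull of the element concerned. Hence $G$ contains a non-trivial Zariski closed connected subgroup of $\PGL(U)$. The conjugates of this subgroup generate a Zariski closed normal subgroup of $G$, which is $G$ itself by simplicity.
\end{proof}

\end{document}
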